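\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\mse}{mse}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sign}{sign}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\Epop}{\mathrm{Err}^{\mathrm{pop}}_L}
\newcommand{\Eall}{\mathrm{Err}^{\mathrm{all}}_L}

\title{Statistical Queries Characterize What Can Be Learned\\ from Randomly Collected Worst-Case Data}
\author{Claude}
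\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Valiant and Valiant asked when estimation and learning are possible if the data values are arbitrary and all the randomness lies in a known collection process. Results so far concern the mean and quantities computed from a fixed list of means. We determine which tasks become possible as soon as the mean can be estimated.

When the target is the whole population, a Lipschitz statistic can be estimated, or a risk minimization problem solved, under every process with inverse-polynomial error for the mean if and only if it has polynomial statistical query (SQ) complexity. When the target may be a random set, the same holds for every Lipschitz task, with nonadaptive queries. The positive direction is an efficient simulation. The negative direction turns SQ lower bounds into information-theoretic ones. These hold against computationally unbounded estimators that know the process, even when the sample mean is unbiased and nearly as accurate as under independent sampling. Finally, we match the two parameters of the SQ model separately: the tolerance corresponds to the width of a confidence interval for the mean, and the number of queries to the reciprocal of its failure probability.
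\end{abstract}

\section{Introduction}
Guarantees for learning algorithms usually assume independent samples. Data gathered by surveys, by referral through a social network, or over time rarely satisfy this assumption. What one can often establish is weaker, namely that the collection process yields accurate estimates of averages. It is then customary to treat the data as an independent sample of some effective size \cite{Kish}. This paper determines the tasks for which that practice is justified.

We use the framework of Chen, Valiant and Valiant \cite{CVV}. Each member $j$ of a population $[n]$ holds an arbitrary value $x_j$. A sample set $A$ and a target set $B$ are drawn from a known joint distribution $P$. The estimator sees $A$, $B$ and the values $x_A$, and must report on the values $x_B$. Its loss is averaged over $P$ and maximized over $x$. Importance sampling and snowball sampling are typically used with $B=[n]$. In selective prediction \cite{Drucker,QV}, $A$ is the past and $B$ is a random window of the future.

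Chen, Valiant and Valiant compute a semilinear estimator of the mean whose worst-case expected error is within a factor $\frac\pi2$ of the best semilinear one. They also solve linear regression by estimating a fixed list of moments. Brown-Cohen \cite{BC} gives faster algorithms, and a condition under which the mean cannot be estimated. However, the question that opens \cite{CVV} is about estimation and learning in general. Here the usual tools fail. The sample need not split into independent pieces, and a variance bound does not support a union bound over a large hypothesis class.
\begin{quote}
\emph{Question 1: Which estimation and learning tasks can be solved under every process that allows the population mean to be estimated?}
\end{quote}
The framework also allows the target to move with the sample, so that the correct answer is itself random.
\begin{quote}
\emph{Question 2: Which tasks remain solvable when the target set is random?}
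\end{quote}
Lastly, a negative result might only reflect the weakness of a second-moment guarantee.
\begin{quote}
\emph{Question 3: What more can be done if the mean can be estimated with very high confidence?}
\end{quote}

\subsection{Our Results}
All three answers are given by Kearns's statistical query model \cite{Kearns}, in which an algorithm learns about a distribution only by asking for approximate expectations of bounded functions.

Let each data value have $d$ bits, and let $\mse(P)$ be the optimal worst-case expected squared error for the mean of values in $[-1,1]$. Call a family of tasks \emph{solvable whenever the mean is} if, for some $\alpha=1/\mathrm{poly}(d,1/\eps)$, every $P$ with $\mse(P)\le\alpha$ admits an estimator with worst-case expected loss at most $\eps$. The family has \emph{polynomial SQ complexity} if loss $\eps$ is attainable with $\mathrm{poly}(d,1/\eps)$ queries of tolerance $1/\mathrm{poly}(d,1/\eps)$. Neither notion limits running time.

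\begin{theorem}[Informal; see Theorems~\ref{thm:sim} and~\ref{thm:pop}]
Let the target be the whole population. Estimating a Lipschitz statistic, or minimizing risk over a hypothesis class, is solvable whenever the mean is if and only if it has polynomial SQ complexity.
\end{theorem}

One sample from any process with $\mse(P)\ll\tau^2/q$ answers $q$ adaptive queries of tolerance $\tau$, and this requirement cannot be relaxed. Thus the many algorithms with SQ implementations, including those for convex optimization \cite{FGV}, can be run on worst-case data. Since the mean is itself a statistical query, the one number $\mse(P)$ decides whether a given process supports all of them.

Conversely, a task that is solvable for all $P$ with $\mse(P)\le\alpha$ has an algorithm making $O(d/(\alpha\eps^2))$ queries of tolerance $\Omega(\eps\sqrt\alpha)$. With independent samples, an SQ lower bound is only evidence of computational hardness. Here it proves that the information is missing from the sample. For example, finding the largest pairwise correlation among $d$ bits takes $O(\log d)$ independent samples, but needs effective sample size $1/\alpha=\Theta(d^2)$. Agnostically learning parities takes $O(d)$ independent samples, but needs $1/\alpha=\Theta(2^d)$.

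\begin{theorem}[Informal; see Theorems~\ref{thm:sim} and~\ref{thm:all}]
Let the target be arbitrary. A Lipschitz task is solvable whenever the mean is if and only if it has polynomial nonadaptive SQ complexity.
\end{theorem}

The two settings differ exponentially, as we show in Section~\ref{sec:examples}.

\begin{theorem}[Informal; see Theorem~\ref{thm:conf}]
Consider the processes under which the population mean can be estimated to within $\sigma$ with probability $1-\delta$. An estimation or risk minimization task is solvable under all of them if and only if it has an SQ algorithm with $1/\delta$ queries of tolerance $\sigma$, up to polynomial changes in the parameters. The tolerance depends only polylogarithmically on $\delta$.
\end{theorem}

The lower bounds concern the worst process with a given error for the mean. A particular process, such as independent sampling, can support more. The general construction also uses a very large population, at least doubly exponential in the sample size. For parities we give an example with $n=2^d$.

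\subsection{Related Work}
The closest papers are \cite{CVV,BC}. The first dimension characterizing SQ learning is due to Blum et al.\ \cite{BFJKMR}, and Feldman \cite{Feldman} characterized the SQ complexity of general problems; see also \cite{CR}. Our Lemma~\ref{lem:criterion} adapts Feldman's argument by duality and multiplicative weights. The SQ model is known to be equivalent to local privacy \cite{KLNRS} and to learning with little communication per sample \cite{SVW}. Those results restrict what an algorithm may see of independent samples. Ours place no restriction on the algorithm and weaken the sampling process.

Perturbing answers so that later queries barely depend on a reused random seed goes back to Saks and Zhou \cite{SZ}. It also underlies randomness stewards \cite{HK} and replicable algorithms \cite{ILPS}. Our upper bounds use this device, together with private multiplicative weights \cite{HR} in the high-confidence case. Adaptive queries to correlated samples are studied in \cite{KSS,RCS}. The main contribution here is the converse direction, in Sections~\ref{sec:lower} and~\ref{sec:converse}.

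\subsection{Preliminaries}
Data values lie in a finite set $Z$ with $|Z|\le2^d$, where $d\ge1$. Let $\Delta$ be the set of distributions on $Z$, and write $\nu(h)=\E_{z\sim\nu}h(z)$. For $x\in Z^n$, let $\nu_B$ be the empirical distribution of $x_B$. For a random variable, $\|X\|_s=(\E|X|^s)^{1/s}$. Random elements of $\Delta$ always take finitely many values. Throughout, $\eps\in(0,\frac12]$ and $\alpha,\tau,\theta,b,\sigma,\delta\in(0,1]$.

\begin{definition}
A \emph{task} is a continuous loss $L:\Delta\times Y\to[0,1]$, where $Y$ is a compact metric space, such that $|L(\mu,y)-L(\nu,y)|\le\|\mu-\nu\|_1$. Two kinds of task are of special interest.
\begin{enumerate}
\item \emph{Estimation:} $L(\nu,y)=\rho(g(\nu),y)$, where $g:\Delta\to Y$ is a statistic and $\rho$ is the metric of $Y$.
\item \emph{Risk minimization:} $L(\nu,y)=\nu(\ell_y)-V(\nu)$, where $\ell_y:Z\to[0,1]$ is continuous in $y$ and $V(\nu)=\min_y\nu(\ell_y)$. This includes proper agnostic learning.
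\end{enumerate}
\end{definition}

\begin{definition}
A \emph{design} $P$ is a distribution on pairs of subsets $(A,B)$ of a finite population $[n]$, with $B$ nonempty. It is a \emph{population design} if $B=[n]$ always. Define
\begin{align*}
\mse(P)&=\inf_f\sup_{x\in[-1,1]^n}\E\big(f(x_A,A,B)-\mean(x_B)\big)^2,\\
\err_L(P)&=\inf_f\max_{x\in Z^n}\E\,L\big(\nu_B,f(x_A,A,B)\big).
\end{align*}
The infima range over all estimators, which may be randomized and may depend on $P$. Let $\Eall(\alpha)$ be the supremum of $\err_L(P)$ over designs with $\mse(P)\le\alpha$. Let $\Epop(\alpha)$ be the same supremum over population designs.
\end{definition}

Our upper bounds accept any mean estimator, and our hard designs use the plain sample mean. So the results are unchanged if $\mse(P)$ is defined with semilinear estimators only, as in \cite{CVV,BC}.

\begin{definition}
An \emph{oracle} of tolerance $\tau$ for $\nu$ receives queries $h:Z\to[-1,1]$ one at a time, and answers each with a number within $\tau$ of $\nu(h)$. A \emph{$(q,\tau,\eps)$-algorithm} for $L$ is a randomized algorithm that makes at most $q$ queries and outputs $y$ with $\E L(\nu,y)\le\eps$, for every $\nu\in\Delta$ and every such oracle. It is \emph{nonadaptive} if its queries do not depend on the answers.
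\end{definition}

We use two standard facts. First, the empirical distribution of $r$ independent samples from a distribution on $N$ points has expected $\ell_1$ error at most $\sqrt{N/r}$. The second is the semidefinite Grothendieck inequality \cite{Nesterov}, in its SDP dual form and with $\frac\pi2$ rounded up to $2$.

\begin{fact}\label{fact:groth}
If $M\succeq0$ and $h^\top Mh\le b^2$ for all $h\in[-1,1]^Z$, then some $\kappa\in\Delta$ satisfies $h^\top Mh\le2b^2\kappa(h^2)$ for all $h\in\R^Z$.
\end{fact}

\section{Algorithms for General Tasks}\label{sec:algos}
Any estimator for the mean can answer a query $h$: apply it to the values $h(x_j)$. The difficulty is that an adaptive query depends on the sample, so the error guarantee no longer applies to it. For population designs, a little noise removes this difficulty.

\begin{theorem}\label{thm:sim}
Suppose $L$ has a $(q,\tau,\eps)$-algorithm.
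\begin{enumerate}
\item[(a)] Every population design satisfies $\err_L(P)\le2\eps+50\,q\mse(P)/\tau^2$.
\item[(b)] If the algorithm is nonadaptive, every design satisfies $\err_L(P)\le\eps+q\mse(P)/\tau^2$.
\end{enumerate}
\end{theorem}

The estimator for (a) is Algorithm~\ref{alg:sim}. With a semilinear $f$ from \cite{CVV,BC}, it evaluates each query only on the $|A|$ sampled values, and the bound holds with the error of $f$ in place of $\mse(P)$.

\medskip
\begin{algorithm}[H]
\KwIn{An SQ algorithm, a tolerance $\tau$, a mean estimator $f$, and the observation $(x_A,A,B)$.}
\For{each query $h$ of the SQ algorithm}{
Let $a(h)=f\big((h(x_j))_{j\in A},A,B\big)$.\\
Draw $\zeta$ with density $\frac1\tau\cos^2\big(\frac{\pi\zeta}{2\tau}\big)$ on $[-\tau,\tau]$, and answer $a(h)+\zeta$.
}
\Return the output of the SQ algorithm.
\caption{Answering adaptive queries from one sample.}\label{alg:sim}
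\end{algorithm}

\begin{proof}
Fix $x$, and let $f$ have worst-case expected error $\alpha$. By convexity we may take $f$ deterministic.

(a) Let $\nu=\nu_{[n]}$. In the \emph{ideal run} each query is answered with $\nu(h)+\zeta$. These answers have tolerance $\tau$, so the ideal run has expected loss at most $\eps$. Its queries $h_1,\dots,h_q$ are independent of $A$, and hence $\E(a(h_t)-\nu(h_t))^2\le\alpha$.

The square root of the noise density is absolutely continuous on $\R$, and its derivative has squared $L_2$ norm $\pi^2/(4\tau^2)$. Shifting it by $v$ therefore moves it by at most $\pi^2v^2/(4\tau^2)$ in squared $L_2$ distance. Fix $A$ and the coins of the SQ algorithm, and apply the Hellinger chain rule (Lemma~\ref{lem:chain}) to the ideal and real sequences of answers. Then average over $A$ and the coins. For every $[0,1]$-valued function $\phi$ of the output we obtain
\begin{equation}\label{eq:transfer}
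\E_{\mathrm{real}}\,\phi\le2\E_{\mathrm{ideal}}\,\phi+\frac{5\pi^2q\alpha}{\tau^2}\le2\E_{\mathrm{ideal}}\,\phi+\frac{50q\alpha}{\tau^2}.
\end{equation}
Take $\phi=L(\nu,\cdot)$.

(b) Answer each query with $a(h)$. Compare this with the oracle for $\nu_B$ that returns $a(h)$ if $|a(h)-\nu_B(h)|\le\tau$, and returns $\nu_B(h)$ otherwise. The queries are independent of $(A,B)$. By Markov's inequality the two runs differ with probability at most $q\alpha/\tau^2$.
\end{proof}

\paragraph{Convex Losses.}
The ideal answers are unbiased, which can give better rates. The next bound covers bounded linear regression, logistic regression and hinge loss, with no dependence on a condition number.

\begin{corollary}
Consider risk minimization over the unit ball of $\R^m$, with $\ell_y(z)$ convex and $1$-Lipschitz in $y$. Every population design with $\mse(P)<\alpha$ admits an estimator that, for every $x$, has excess risk $O(\sqrt{m\alpha})$ with probability at least $0.9$.
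\end{corollary}
\begin{proof}
Take $\tau=1$ and $q=\lfloor1/(1000\alpha)\rfloor$. The claim is trivial if $q=0$. Run $q$ steps of projected stochastic gradient descent, with a gradient estimate like that of \cite{DJW}. Let $v(z)$ be a subgradient of norm at most $1$ at the current point. Draw a standard Gaussian $u\in\R^m$, query $h(z)=\|v(z)\|\sign\langle u,v(z)\rangle$, and multiply the answer by $\sqrt{\pi/2}\,u$.

In the ideal run this vector has mean $\nu(v)$ and second moment at most $2\pi m$. So the average iterate has expected excess risk at most $C\sqrt{m/q}$ for an absolute constant $C$ \cite{Hazan}. By Markov's inequality and \eqref{eq:transfer}, the real run exceeds $40C\sqrt{m/q}$ with probability at most $\frac2{40}+50q\alpha\le0.1$.
\end{proof}

\section{A lower bound against all estimators}\label{sec:lower}
We begin with an example. Let the population and $Z$ both be $\mathbb F_2^d$, and let $A$ be a random affine hyperplane. By Parseval's identity the sample mean has squared error at most $1/(2^d-1)$. Let $g(\nu)$ be the largest absolute bias of a nontrivial parity. Take $x$ to be a uniformly random affine map, either of rank $d$, so that $g=0$, or of rank $d-1$, so that $g=1$. In the second case $x$ is injective on $A$ with probability more than $\frac12$, and then $x_A$ has the same law as in the first case. So every estimator has worst-case expected error at least $\frac13$, although it sees half of the population.

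Symmetry is what makes knowledge of $P$ useless in this example. A general task has no symmetry. If the design distorts one particular dataset, an estimator can recognize that dataset from $(A,x_A)$ and undo the distortion. We therefore build a design that distorts very many datasets at once, without harming the mean. The distortions are of the following kind. Only $p=2$ is needed outside Appendix~\ref{app:conf}.

\begin{definition}
Let $p\ge2$ be even. A random $\mu\in\Delta$ with mean $\nu=\E\mu$ is a \emph{$(p,\theta)$-mixture} if
\[
\|\mu(h)-\nu(h)\|_s\le\theta\,\nu(|h|^s)^{1/s}\qquad\text{for all }h\in\R^Z\text{ and }s\in\{2,p\}.
\]
\end{definition}

A constant $\mu$ is a $(p,\theta)$-mixture. The class is closed under averaging independent copies, by the triangle inequality. It is also closed under $\mu\mapsto(1-\eta)\mu+\eta\kappa$ for fixed $\kappa\in\Delta$ and $\eta\in[0,1]$. Indeed, the left side is multiplied by $1-\eta$, and the right side by at least $(1-\eta)^{1/s}$.

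\begin{definition}
Let $\mu^1,\dots,\mu^m$ be $(p,\theta)$-mixtures whose means $\nu^1,\dots,\nu^m$ have rational entries. Let $r\ge1$ and $I=[m]\times[r]$. Let $U$ be a finite multiset of strings in $Z^I$ whose uniform distribution is $\nu^\otimes=\bigotimes_{(i,t)\in I}\nu^i$. The associated \emph{$(p,\theta,k)$-product design} has population and target $U\times[k]$, and draws its sample as follows.
\begin{enumerate}
\item For each $(i,t)\in I$ draw an independent copy $\mu_{i,t}$ of $\mu^i$. Let $\mu^\otimes=\bigotimes_{(i,t)}\mu_{i,t}$.
\item Draw $u_1,\dots,u_k$ independently from $\mu^\otimes$, choosing uniformly among equal strings of $U$. Let $A=\{(u_l,l):l\in[k]\}$.
\end{enumerate}
\end{definition}

This is a one-wave snowball sample: a random seed recruits $k$ neighbors. Its accuracy for the mean does not depend on the number of coordinates. The reason is Witsenhausen's tensorization of maximal correlation \cite{Wits}, whose argument we recall.

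\begin{lemma}\label{lem:var}
Under a $(p,\theta,k)$-product design, the sample mean of any real values $x$ is unbiased and has variance at most $(\theta^2+1/k)\Var(x)$, where $\Var(x)$ is the population variance.
\end{lemma}
\begin{proof}
Each $u_l$ is uniform on $U$, which gives unbiasedness. Let $\bar x(u)$ be the average of $x$ over the members whose string is $u$. Given $\mu^\otimes$, the sample mean is an average of $k$ independent terms and has expectation $\mu^\otimes(\bar x)$. Its expected conditional variance is at most
\[
\frac1{k^2}\sum_l\E\big(x(u_l,l)-\mean(x)\big)^2=\frac{\Var(x)}k.
\]
The map $h\mapsto\mu_{i,t}(h)$ on $L_2(\nu^i)$ fixes constants and preserves means. So the tensor product of these maps respects the orthogonal Efron--Stein decomposition by subsets of $I$. On the component of a set $S$ it is a tensor product of $|S|$ operators, each of norm at most $\theta\le1$. Hence $\Var\mu^\otimes(\bar x)\le\theta^2\Var_{\nu^\otimes}(\bar x)\le\theta^2\Var(x)$.
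\end{proof}

A \emph{$k$-sample rule} $F$ assigns a distribution on $Y$ to each element of $Z^k$. We write $F(\mu)$ for its output on $k$ independent draws from $\mu$. Such a rule knows neither the design nor who was sampled. The next theorem says that, on product designs, this knowledge does not help.

\begin{theorem}\label{thm:blind}
Suppose $\err_L(P)\le\eps$ for every $(p,\theta,k)$-product design $P$. Then there is a single $k$-sample rule $F$ such that
\begin{equation}\label{eq:blind}
\E\,L(\nu,F(\mu))\le\eps\qquad\text{for every $(p,\theta)$-mixture $\mu$, where $\nu=\E\mu$.}
\end{equation}
\end{theorem}
\begin{proof}
First fix finitely many mixtures $\mu^1,\dots,\mu^m$ with rational means, and fix $\eta>0$. Form the product design with $r\ge|Z|^k/\eta^2$. Let $f$ be an estimator for it with worst-case expected loss at most $\eps+\eta$.

For each $(i,t)\in I$, consider the dataset that gives member $(u,l)$ the value $u(i,t)$. Its population distribution is exactly $\nu^i$. Its sampled values form the column $C_{i,t}=(u_l(i,t))_{l\in[k]}$. For fixed $i$, the $r$ columns are independent with common law $Q^i=\E(\mu^i)^{\otimes k}$. Their empirical distribution $\widehat Q^i_A$ is a function of $A$, and $\E\|\widehat Q^i_A-Q^i\|_1\le\eta$.

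Let $\phi_i(c,A)\in[0,1]$ be the expected loss, relative to $\nu^i$, of $f$ when it sees the values $c$ on the set $A$. Averaging the guarantee of $f$ over $t$ gives
\[
\eps+\eta\ \ge\ \E\sum_{c\in Z^k}\widehat Q^i_A(c)\,\phi_i(c,A)\ \ge\ \sum_{c\in Z^k}Q^i(c)\,\E\phi_i(c,A)-\eta.
\]
On input $c$, let $F$ draw a fresh set $A$ from the design and run $f$ on $(c,A)$. The last sum equals $\E L(\nu^i,F(\mu^i))$, which is therefore at most $\eps+2\eta$ for every $i$.

The set of $k$-sample rules is compact in the weak topology, and each of these constraints is closed. By the finite intersection property, one rule satisfies \eqref{eq:blind} for all mixtures with rational means. Any mixture is a limit of mixtures $(1-\eta)\mu+\eta\kappa_\eta$ with rational means, so \eqref{eq:blind} follows in general by continuity.
\end{proof}

As a first consequence, we determine the worst-case error of every statistic within a factor of two, for designs whose sample mean is accurate.

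\begin{corollary}\label{cor:plugin}
Let $L$ be an estimation task, and let $\omega(\theta)$ be the supremum of $\E\rho(g(\mu),g(\E\mu))$ over $(2,\theta)$-mixtures. Let $\mathcal D$ be the class of population designs whose sample mean is unbiased with variance at most $\theta^2\Var(x)$ for all real $x$. Then
\[
\tfrac12\,\omega(\theta)\le\sup_{P\in\mathcal D}\err_L(P)\le\omega(\theta).
\]
The plug-in estimator $g(\nu_A)$ achieves the upper bound.
\end{corollary}
\begin{proof}
For $P\in\mathcal D$, the sample distribution $\nu_A$ is a $(2,\theta)$-mixture with mean $\nu_{[n]}$. This gives the upper bound. For the lower bound, suppose the supremum is at most $\eps$, and let $\theta'<\theta$. For large $k$, all $(2,\theta',k)$-product designs lie in $\mathcal D$. Apply \eqref{eq:blind} to a $(2,\theta')$-mixture $\mu$, and also to each value of $\mu$ regarded as a constant mixture. This gives
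\begin{equation}\label{eq:triangle}
\E\rho(g(\mu),g(\nu))\le\E\rho(g(\mu),F(\mu))+\E\rho(F(\mu),g(\nu))\le2\eps.
\end{equation}
Finally, shrink any $(2,\theta)$-mixture toward its mean by the factor $\theta'/\theta$, and let $\theta'\to\theta$.
\end{proof}

\section{From estimators to statistical queries}\label{sec:converse}
For an estimation task set $J=0$. For risk minimization, let $J\ge0$ be the least integer such that the empirical distribution $\hat\nu$ of $2^J$ independent samples from any $\nu$ satisfies $\E\sup_y|\hat\nu(\ell_y)-\nu(\ell_y)|\le\eps$. We always have $J\le\lceil d+2\log_2(1/\eps)\rceil$. For a class of VC dimension $v$ we have $J=O(\log(v/\eps))$.

\begin{theorem}\label{thm:pop}
Let $L$ be an estimation or risk minimization task with $\Epop(\alpha)\le\eps$. Then $L$ has a $(q,\tau,(2J+7)\eps)$-algorithm with
\[
q=\left\lceil\frac{128\,d}{\alpha\eps^2}\right\rceil,\qquad\tau=\frac{\eps\sqrt\alpha}6.
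\]
\end{theorem}

The proof uses the hypothesis only for equal-probability samples of size $k=\lceil2/\alpha\rceil$ whose sample mean has variance at most $3\Var(x)/k$.

We need a criterion for the existence of SQ algorithms. Call a random pair $(w,\mu)\in\Delta^2$ \emph{$(p,b)$-close} if $\|\mu(h)-w(h)\|_p\le b$ for every fixed $h\in[-1,1]^Z$. The following lemma is proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:criterion}
Let $q=\lceil8d(2/b)^p/\eps\rceil$, $\tau=b\eps^{1/p}/3$ and $\gamma\ge0$.
\begin{enumerate}
\item[(a)] Suppose that for every $(p,b)$-close pair with $w$ constant, some $y\in Y$ has $\E L(\mu,y)\le\gamma$. Then $L$ has a $(q,\tau,\gamma+2\eps)$-algorithm.
\item[(b)] Suppose that for every $(p,b)$-close pair, some randomized map $G$ has $\E L(\mu,G(w))\le\gamma$. Then $L$ has a nonadaptive $(q,\tau,\gamma+2\eps)$-algorithm.
\end{enumerate}
\end{lemma}

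Theorem~\ref{thm:blind} produces, from $\mu$, an answer that is good for $\E\mu$. The criterion asks for the reverse: one fixed answer that is good for a typical $\mu$. For risk minimization we get it by mixing the population with a decoy that the rule cannot tell apart from it.

\begin{lemma}\label{lem:reverse}
Let $L$ be an estimation or risk minimization task, and let $F$ satisfy \eqref{eq:blind}. Then for every $(p,\theta)$-mixture $\mu$, some $y\in Y$ has $\E L(\mu,y)\le(2J+3)\eps$.
\end{lemma}
\begin{proof}
Let $\nu=\E\mu$. For estimation, take $y=g(\nu)$ and argue as in \eqref{eq:triangle}.

For risk minimization, take $y$ optimal for $\nu$. Then $\E L(\mu,y)=V(\nu)-\E V(\mu)$, and we must bound this difference. Let $M_j$ be the average of $2^j$ independent copies of $\mu$, and put
\[
\psi_j=\E\,V\big(\tfrac12M_j+\tfrac12\nu\big).
\]
By \eqref{eq:blind}, the output $F(\mu)$ has expected excess risk at most $\eps$ both for $\mu$ and for $\nu$. Therefore
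\begin{equation}\label{eq:psi0}
\psi_0\le\tfrac12\E V(\mu)+\tfrac12V(\nu)+\eps.
\end{equation}

Next let $M_j'$ be an independent copy of $M_j$. Write $M_{j+1}=\frac12M_j+\frac12M_j'$ and $\hat y=F(M_{j+1})$. Conditioned on $M_j$, the closure properties show that $M_{j+1}$ is a $(p,\theta)$-mixture with mean $\frac12M_j+\frac12\nu$. So \eqref{eq:blind} gives
\[
\E\big(\tfrac12M_j+\tfrac12\nu\big)(\ell_{\hat y})\le\psi_j+\eps.
\]
The conditional law of $\hat y$ is symmetric in $M_j$ and $M_j'$. Hence $\E M_j(\ell_{\hat y})=\E M_j'(\ell_{\hat y})=\E M_{j+1}(\ell_{\hat y})$. The left side above thus equals $\E(\frac12M_{j+1}+\frac12\nu)(\ell_{\hat y})$, which is at least $\psi_{j+1}$. We conclude that
\begin{equation}\label{eq:psij}
\psi_{j+1}\le\psi_j+\eps.
\end{equation}

Finally, draw one point from each of the $2^J$ copies that make up $M_J$. These points are independent samples from $\nu$, and their empirical distribution has conditional mean $M_J$. By Jensen's inequality, $\E\sup_y|M_J(\ell_y)-\nu(\ell_y)|\le\eps$, so $\psi_J\ge V(\nu)-\eps/2$. With \eqref{eq:psi0} and \eqref{eq:psij} this yields $V(\nu)-\E V(\mu)\le(2J+3)\eps$.
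\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pop}]
Let $\theta^2=\alpha/2$, $k=\lceil2/\alpha\rceil$ and $b^2=\alpha\eps/4$. By Lemma~\ref{lem:var}, every $(2,\theta,k)$-product design has $\mse(P)\le\alpha$. So Theorem~\ref{thm:blind} and Lemma~\ref{lem:reverse} apply.

Let $(w,\mu)$ be $(2,b)$-close with $w$ constant. Then $\Var\mu(h)\le b^2$ on $[-1,1]^Z$. Fact~\ref{fact:groth} gives $\kappa$ with $\Var\mu(h)\le2b^2\kappa(h^2)$ for all $h$. Put $\tilde\mu=(1-\eps)\mu+\eps\kappa$. Its mean $\tilde\nu$ dominates $\eps\kappa$, so
\[
\Var\tilde\mu(h)\le\frac{2b^2}\eps\,\tilde\nu(h^2)=\theta^2\,\tilde\nu(h^2).
\]
Thus $\tilde\mu$ is a $(2,\theta)$-mixture, and some $y$ has $\E L(\tilde\mu,y)\le(2J+3)\eps$. Since $\|\tilde\mu-\mu\|_1\le2\eps$, Lemma~\ref{lem:criterion}(a) applies with $\gamma=(2J+5)\eps$.
\end{proof}

\paragraph{Random Targets.}
When the target may move, no reversal is needed, and the converse holds for every task.

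\begin{theorem}\label{thm:all}
Let $L$ be any task with $\Eall(\alpha)\le\eps$. Then $L$ has a nonadaptive $(q,\tau,7\eps)$-algorithm with $q=\lceil512\,d/(\alpha\eps^4)\rceil$ and $\tau=\eps^2\sqrt\alpha/12$.
\end{theorem}

This follows from Lemma~\ref{lem:criterion}(b) and the next lemma.

\begin{lemma}\label{lem:pairs}
Suppose $\Eall(\alpha)\le\eps$, and let $b^2=\alpha\eps^3/16$. For every $(2,b)$-close pair $(w,\mu)$, some randomized map $G$ has $\E L(\mu,G(w))\le5\eps$.
\end{lemma}
\begin{proof}
Fact~\ref{fact:groth} gives $\kappa$ with $\E(\mu(h)-w(h))^2\le2b^2\kappa(h^2)$ for all $h$. Let $(\beta,\beta')$ be the two distributions $(1-\eps)w+\eps\kappa$ and $(1-\eps)\mu+\eps\kappa$, in uniformly random order. Both have mean $\nu=(1-\eps)\bar\nu+\eps\kappa$, where $\bar\nu=\frac12\E(w+\mu)$.

Define $Th=\beta(h)$ and $T'h=\beta'(h)$ on $L_2(\nu)$. Since $\nu\ge\eps\kappa$, we have $\|T-T'\|^2\le2b^2/\eps$. Also
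\[
\Var\beta(h)\le(1-\eps)^2\bar\nu(h^2)\le(1-\eps)\nu(h^2),
\]
so $T$ and $T'$ have norm at most $1-\eps/2$ on mean-zero functions. Consider an Efron--Stein component with $j\ge1$ coordinates. By telescoping, the norm of $T^{\otimes r}-T'^{\otimes r}$ on it is at most $j(1-\eps/2)^{j-1}\|T-T'\|\le(2/\eps)\|T-T'\|$. Distinct components have orthogonal images, and constants are sent to zero. Hence for every $r$,
\[
\|T^{\otimes r}-T'^{\otimes r}\|^2\le8b^2/\eps^3=\alpha/2.
\]

Now take the population $Z^r\times[k]$ with $k\ge4/\alpha$. Draw independent copies $(\beta_t,\beta'_t)_{t\le r}$ of the pair. Given these, draw $u_l\sim\bigotimes_t\beta_t$ and $u_l'\sim\bigotimes_t\beta_t'$ for $l\in[k]$, all independently. Let $A=\{(u_l,l)\}_l$ and $B=\{(u_l',l)\}_l$. For values $x$ in $[-1,1]$, put $\bar x=\frac1k\sum_lx(\cdot,l)$. The difference $\mean(x_A)-\mean(x_B)$ has conditional mean $(T^{\otimes r}-T'^{\otimes r})\bar x$ and conditional variance at most $2/k$. So this design has $\mse(P)\le\alpha$, and it admits an estimator $f$ with worst-case expected loss at most $\frac54\eps$.

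Consider the $r$ datasets $x(u,l)=u(t)$. In dataset $t$, the sample and target values are $C_t=(u_l(t))_l$ and $C_t'=(u_l'(t))_l$. The pairs $(C_t,C_t')\in Z^{2k}$ are independent and identically distributed. On input $c$, let $F$ run $f$ on $c$ with a fresh pair $(A,B)$. Averaging over $t$ as in Theorem~\ref{thm:blind} gives
\[
\E\,L(\widehat\beta',F(C_1))\le\tfrac54\eps+\sqrt{|Z|^{2k}/r},
\]
where $\widehat\beta'$ is the empirical distribution of $C_1'$. Moreover $\E\|\widehat\beta'-\beta_1'\|_1\le\sqrt{|Z|/k}$. Choosing $k$ and then $r$ large, we get $\E L(\beta',F(\beta))\le\frac32\eps$.

With probability $\frac12$ the pair is in its original order, and conditioned on this the expected loss is at most $3\eps$. Replacing $(1-\eps)\mu+\eps\kappa$ by $\mu$ costs at most $2\eps$. So $G(w)=F((1-\eps)w+\eps\kappa)$ works.
\end{proof}

\paragraph{High Confidence.}
Call a population design \emph{$(\sigma,\delta)$-accurate} if some estimator is within $\sigma$ of the mean with probability at least $1-\delta$, for every $x\in[-1,1]^n$. The following theorem is proved in Appendix~\ref{app:conf}.

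\begin{theorem}\label{thm:conf}
Let $L$ be a task.
\begin{enumerate}
\item[(a)] Suppose $L$ has a $(q,\tau,\eps)$-algorithm. Let $N=\lfloor32d/\tau^2\rfloor+1$ and $m=2(q+N)$. Then $\err_L(P)\le6\eps$ for every $(\sigma,\delta)$-accurate $P$, provided
\[
\sigma\le\frac{\tau\sqrt{\eps/N}}{20\ln(m/\eps)}\qquad\text{and}\qquad\delta\le\frac\eps{40m}.
\]
\item[(b)] Suppose $L$ is an estimation or risk minimization task, and $\err_L(P)\le\eps$ for every $(\sigma,\delta)$-accurate $P$. Let $\Lambda=5000\,d\ln(8/\delta)/(\sigma\eps)$. Then $L$ has an $(8\Lambda^7/\delta^3,\ \Lambda^{-3},\ (2J+9)\eps)$-algorithm.
\end{enumerate}
\end{theorem}

In particular, suppose a task needs superpolynomially many queries at every inverse-polynomial tolerance. Then confidence intervals for the mean with inverse-polynomial width and failure probability do not suffice to solve it.

\section{Examples}\label{sec:examples}

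\paragraph{Orthogonal Features.}
Let $h_1,\dots,h_m:Z\to\{\pm1\}$ be orthonormal with mean zero under the uniform distribution. Consider either estimating $g(\nu)=\max_i|\nu(h_i)|$, or minimizing risk over the $2m$ losses $(1\pm h_i)/2$. For both tasks,
\[
\Epop(\alpha)=\Theta\big(\min\{1,\sqrt{m\alpha}\}\big).
\]
By contrast, $1/\alpha$ independent samples give error $O(\sqrt{\alpha\log 2m})$.

For the upper bound, estimate every $\nu(h_i)$. The expected largest error is $O(\sqrt{m\alpha})$. For the lower bounds, let $H,H'$ be independent and uniform in $\{\pm h_i\}_{i\le m}$, and let $t\le\frac12$. By Bessel's inequality, $(1+tH)\unif$ is a $(2,t/\sqrt m)$-mixture. It has $g=t$, while its mean has $g=0$, so Corollary~\ref{cor:plugin} gives error $t/2$.

For risk minimization, condition on $H$. Then $(1+tH+tH')\unif$ is a $(2,t\sqrt{2/m})$-mixture with mean $(1+tH)\unif$. By symmetry between $H$ and $H'$, any $k$-sample rule selects the loss $(1-H)/2$ with probability at most $\frac12+\frac1{4m}\le\frac34$. Every other choice has excess risk at least $t/2$. Theorem~\ref{thm:blind} thus gives error $t/8$. In both cases take $t=\frac12\min\{1,\sqrt{m\alpha}\}$.

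Pairwise products and parities give the two examples in the introduction. Also, $q=m$ queries of tolerance $\tau$ solve both tasks with loss $\tau$. So loss $O(\tau)$ requires $\alpha=O(\tau^2/q)$ for small $\tau$, which is the scale appearing in Theorem~\ref{thm:sim}.

\paragraph{Population Targets Versus Random Targets.}
We adapt the masked parities of \cite{KLNRS}. Let $z=(a,u)$ with $a\in\{\pm1\}^m$ and $u=(u_0,\dots,u_m)\in\{\pm1\}^{m+1}$. For $s\in\{\pm1\}^m$ put $\chi_s=u_0\prod_{i:s_i=-1}u_i$. Let $s(\nu)$ be the vector of signs of the $\nu(a_i)$, and consider estimating
\[
g(\nu)=\tfrac12\min_i|\nu(a_i)|\cdot\nu(\chi_{s(\nu)}).
\]
This statistic is $1$-Lipschitz on each region of constant signs and vanishes on their boundaries. It can be computed to within $O(\tau)$ by $m+1$ adaptive queries. Optimizing $\tau$ in Theorem~\ref{thm:sim} gives $\Epop(\alpha)=O((m\alpha)^{1/3})$.

Now take $s$ and a sign $e$ uniformly at random. Let $w$ be the equal mixture of $\unif$ and the uniform distribution on $\{a=s\}$. Let $\mu=w+\frac e2\chi_s\unif$. By Bessel's inequality this pair is $(2,2^{-m/2})$-close. We have $g(\mu)=e/8$, and $e$ is independent of $w$. By Lemma~\ref{lem:pairs}, $\Eall(\alpha)\le\frac1{50}$ requires $\alpha=O(2^{-m})$.

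\paragraph{A Task Outside Theorem~\ref{thm:pop}.}
Some restriction on the task is necessary for population designs. Take $m=2^{d-1}$ nontrivial parities $h_i$, with $d\ge2$. The output is a set $y\subseteq[m]$ of size $m/2$, with loss $\frac12(\max_i\nu(h_i)-\max_{i\in y}\nu(h_i))$.

Keep the half with the largest estimates. If the estimation errors are $e_i$ and $i^*$ is a fixed maximizer, the loss is at most $\frac12|e_{i^*}|+\frac1m\sum_i|e_i|$. Hence $\Epop(\alpha)\le\frac32\sqrt\alpha$. On the other hand, let $\nu=(1+h_i)\unif$ for a random $i$. By Bessel's inequality, answering $q$ queries according to $\unif$ is valid except with probability $q/(m\tau^2)$. So every SQ algorithm has loss at least $\frac14-q/(2m\tau^2)$.

\begin{thebibliography}{99}\small
\bibitem{BFJKMR} A. Blum, M. Furst, J. Jackson, M. Kearns, Y. Mansour and S. Rudich. Weakly learning DNF and characterizing statistical query learning using Fourier analysis. STOC 1994.
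\bibitem{BC} J. Brown-Cohen. Faster algorithms and constant lower bounds for the worst-case expected error. NeurIPS 2021. arXiv:2112.13832.
\bibitem{CR} F. Chen and A. Rakhlin. Decision making in changing environments: robustness, query-based learning, and differential privacy. arXiv:2501.14928, 2025.
\bibitem{CVV} J. Y. Chen, G. Valiant and P. Valiant. Worst-case analysis for randomly collected data. NeurIPS 2020. arXiv:1911.03605.
\bibitem{Drucker} A. Drucker. High-confidence predictions under adversarial uncertainty. \emph{ACM Trans. Comput. Theory}, 2013.
\bibitem{DJW} J. Duchi, M. Jordan and M. Wainwright. Local privacy and statistical minimax rates. FOCS 2013.
\bibitem{Feldman} V. Feldman. A general characterization of the statistical query complexity. COLT 2017. arXiv:1608.02198.
\bibitem{FGV} V. Feldman, C. Guzm\'an and S. Vempala. Statistical query algorithms for mean vector estimation and stochastic convex optimization. SODA 2017.
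\bibitem{HR} M. Hardt and G. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
\bibitem{Hazan} E. Hazan. Introduction to online convex optimization. \emph{Found. Trends Optim.}, 2016.
\bibitem{HK} W. Hoza and A. Klivans. Preserving randomness for adaptive algorithms. RANDOM 2018. arXiv:1611.00783.
\bibitem{ILPS} R. Impagliazzo, R. Lei, T. Pitassi and J. Sorrell. Reproducibility in learning. STOC 2022.
\bibitem{Jayram} T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. RANDOM 2009.
\bibitem{KLNRS} S. Kasiviswanathan, H. Lee, K. Nissim, S. Raskhodnikova and A. Smith. What can we learn privately? \emph{SIAM J. Comput.}, 2011.
\bibitem{Kearns} M. Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM}, 1998.
\bibitem{Kish} L. Kish. \emph{Survey Sampling}. Wiley, 1965.
\bibitem{KSS} A. Kontorovich, M. Sadigurschi and U. Stemmer. Adaptive data analysis with correlated observations. ICML 2022. arXiv:2201.08704.
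\bibitem{Nesterov} Y. Nesterov. Semidefinite relaxation and nonconvex quadratic optimization. \emph{Optim. Methods Softw.}, 1998.
\bibitem{Nikishin} E. M. Nikishin. Resonance theorems and superlinear operators. \emph{Russian Math. Surveys}, 1970.
\bibitem{QV} M. Qiao and G. Valiant. A theory of selective prediction. COLT 2019.
\bibitem{RCS} E. Rapoport, E. Cohen and U. Stemmer. Tight bounds for answering adaptively chosen concentrated queries. arXiv:2507.13700, 2025.
\bibitem{SZ} M. Saks and S. Zhou. $\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$. \emph{J. Comput. Syst. Sci.}, 1999.
\bibitem{SVW} J. Steinhardt, G. Valiant and S. Wager. Memory, communication, and statistical queries. COLT 2016.
\bibitem{Wits} H. Witsenhausen. On sequences of pairs of dependent random variables. \emph{SIAM J. Appl. Math.}, 1975.
\end{thebibliography}

\appendix
\section{Missing proofs for the mean squared error case}\label{app:missing}
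We first prove the chain rule used in Theorem~\ref{thm:sim}. It is a form of the approximate subadditivity of Hellinger distance \cite{Jayram}.

\begin{lemma}\label{lem:chain}
Let $\mathbb P$ and $\mathbb Q$ be laws of a sequence of length $m$, with conditional densities $\mathsf p_t$ and $\mathsf q_t$ given the past. Let $H_t^2=\int(\sqrt{\mathsf p_t}-\sqrt{\mathsf q_t})^2$ and $\Sigma=\E_{\mathbb P}\sum_tH_t^2$. Every $[0,1]$-valued $\phi$ satisfies $\E_{\mathbb Q}\phi\le2\E_{\mathbb P}\phi+20\Sigma$.
\end{lemma}
\begin{proof}
Work under $\mathbb P$, and let $R_t=\prod_{i\le t}\sqrt{\mathsf q_i/\mathsf p_i}$. Then $R_t^2$ is a supermartingale, and $\E[R_t\mid\text{past}]=R_{t-1}(1-H_t^2/2)$. Let $S$ be the first time at which $R_t>2$, or $m$ if there is none. Then
\[
1-\E R_S=\tfrac12\E\sum_{t\le S}R_{t-1}H_t^2\le\Sigma,\qquad\E(R_S-1)^2\le2-2\E R_S\le2\Sigma.
\]
Since $R\le2(R-1)^2$ for $R>2$, we get $\E[R_S;R_S>2]\le4\Sigma$. If $R_S\le2$ then $S=m$, so $\E R_m\ge1-5\Sigma$. The joint densities therefore satisfy $\int(\sqrt{\mathsf p}-\sqrt{\mathsf q})^2=2-2\E R_m\le10\Sigma$. Now integrate $\phi$ against the inequality $\mathsf q\le2\mathsf p+2(\sqrt{\mathsf p}-\sqrt{\mathsf q})^2$.
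\end{proof}

Next we prove the SQ criterion. If $h\in[-1,1]^Z$ and $w'\propto we^{\xi h}$, then Hoeffding's lemma gives
\begin{equation}\label{eq:mw}
\mathrm{KL}(\mu\|w)-\mathrm{KL}(\mu\|w')=\xi\mu(h)-\ln w(e^{\xi h})\ge\xi\big(\mu(h)-w(h)\big)-\xi^2/2.
\end{equation}
Also $\mathrm{KL}(\mu\|\unif)\le d$.

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Let $W$ be the set of distributions reachable from $\unif$ by at most $q$ updates $w'\propto we^{\xi h}$, with $h\in\{\pm1\}^Z$ and $\xi\in\tau\mathbb Z\cap[-2,2]$. This set is finite. We claim that there are distributions $\pi_w$ on $\{\pm1\}^Z$ and a randomized map $G:W\to Y$ such that
\begin{equation}\label{eq:cert}
\E L(\mu,G(w))\le\gamma+b^{-p}\,\E_{h\sim\pi_w}|\mu(h)-w(h)|^p\qquad\text{for all }w\in W,\ \mu\in\Delta,
\end{equation}
and that in case (b) $\pi_w$ does not depend on $w$.

For (b), consider a game in which the minimizer picks $(\pi,G)$ and the maximizer picks a random pair $(w,\mu)\in W\times\Delta$. The payoff is
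\[
\E L(\mu,G(w))-b^{-p}\,\E_{h\sim\pi}\E|\mu(h)-w(h)|^p.
\]
It is affine in each strategy. It is continuous in the minimizer's strategy, which ranges over a compact convex set. So the minimax theorem applies. If the maximizer's pair is $(p,b)$-close, the hypothesis gives a reply with payoff at most $\gamma$. Otherwise, by convexity, some $h\in\{\pm1\}^Z$ has $\E|\mu(h)-w(h)|^p>b^p$, and playing it makes the payoff negative. This proves \eqref{eq:cert}. For (a), play the same game separately for each fixed $w\in W$.

Let $\mu$ now be the unknown distribution. The algorithm starts from $w_1=\unif$. In round $t\le q$ it queries $h_t\sim\pi_{w_t}$, and lets $e_t$ be the answer minus $w_t(h_t)$. It then sets
\[
\xi_t=\tau\sign(e_t)\max\{0,\lfloor|e_t|/\tau\rfloor-1\},\qquad w_{t+1}\propto w_te^{\xi_th_t}.
\]
It outputs $G(w_t)$ for a uniformly random $t\in[q]$. In case (b) the queries are nonadaptive.

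Let $v_t=\mu(h_t)-w_t(h_t)$. Since $|e_t-v_t|\le\tau$, we have $\xi_tv_t\ge0$ and $|\xi_t|\le|v_t|\le|\xi_t|+3\tau$. So $w_t$ stays in $W$. By \eqref{eq:mw}, round $t$ lowers the divergence by at least $\xi_t^2/2$, and hence $\sum_t\xi_t^2\le2d$. If $\xi_t=0$ then $|v_t|\le3\tau$. Otherwise $|v_t|\le\min\{2,4|\xi_t|\}$. In both cases $|v_t|^p\le(3\tau)^p+2^{p+2}\xi_t^2$. By \eqref{eq:cert} the expected loss is at most
\[
\gamma+\frac1{qb^p}\sum_t\E|v_t|^p\le\gamma+\Big(\frac{3\tau}b\Big)^p+\frac{8d}q\Big(\frac2b\Big)^p\le\gamma+2\eps.\qedhere
\]
\end{proof}

\section{Analysis of the high-confidence case}\label{app:conf}
The positive direction pays only for the queries whose answers cannot be predicted from earlier ones, as in \cite{HR}.

\begin{proof}[Proof of Theorem~\ref{thm:conf}(a)]
Fix $x$ and let $\nu=\nu_{[n]}$. Define $a(h)$ as in Algorithm~\ref{alg:sim}, using the $(\sigma,\delta)$-accurate estimator. We regard any coins of that estimator as part of $A$. Let $K=(4/\tau)\ln(m/\eps)$ and $\varphi(u)=1/(1+e^{-u})$. The hypothesis on $\sigma$ says that $(K\sigma)^2N\le\eps/25$.

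Maintain a distribution $w$, initially uniform. A \emph{test} of a function $h$ fires with probability $\varphi(K(a(h)-w(h)-\tau/2))$. When it fires, update $w\propto we^{\tau h/4}$. To answer a query $h$, test $h$ and then $-h$, starting over whenever a test fires. Once neither fires, answer $w(h)$. After $N$ firings in total, stop with an arbitrary output. There are at most $m$ tests.

The ideal run uses $\nu(h)$ in place of $a(h)$. Call a test wrong if it fires when $\nu(h)-w(h)\le\tau/4$, or fails to fire when $\nu(h)-w(h)>\tau$. In the ideal run, some test is wrong with probability at most $me^{-K\tau/4}=\eps$. Until then all answers have tolerance $\tau$, and by \eqref{eq:mw} each firing lowers $\mathrm{KL}(\nu\|w)$ by at least $\tau^2/32$. So if no test is wrong there are fewer than $N$ firings. The ideal run therefore has expected loss at most $2\eps$.

Apply Lemma~\ref{lem:chain} to the sequence of test outcomes, padded to length $m$. The curve $u\mapsto(\sqrt{\varphi(u)},\sqrt{1-\varphi(u)})$ has squared speed at most $\varphi(u)/4$, and $\varphi(u+v)\le e\varphi(u)$ for $|v|\le1$. Hence, if $|a(h)-\nu(h)|\le\sigma$, then $H_t^2$ is at most $(K\sigma)^2$ times the ideal firing probability. Otherwise $H_t^2\le2$. The latter case has probability at most $\delta$ per test, because the ideal run is independent of $A$. The ideal firing probabilities have expected sum at most $N$. So the real run has expected loss at most
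\[
4\eps+20\big((K\sigma)^2N+2m\delta\big)\le6\eps.\qedhere
\]
\end{proof}

For the converse we need higher-moment versions of Lemma~\ref{lem:var} and Fact~\ref{fact:groth}. The first comes from an analytic family of contractions.

\begin{lemma}\label{lem:tensorp}
In a $(p,\theta,k)$-product design, $\|\mu^\otimes(\bar x)-\nu^\otimes(\bar x)\|_p\le32p\theta$ for every function $\bar x$ with values in $[-1,1]$.
\end{lemma}
\begin{proof}
For complex $u$, let $\Phi(u)=|1+u|^p-1-p\operatorname{Re}u$. We claim that
\begin{equation}\label{eq:phi}
\max\{(|u|/4)^2,(|u|/4)^p\}\le\Phi(u)\le(p|u|)^2+(p|u|)^p.
\end{equation}
Expanding $(1+u)^{p/2}(1+\bar u)^{p/2}$ gives $\Phi(u)\le\sum_{j=2}^p(p|u|)^j/j!$, which implies the upper bound. Bernoulli's inequality gives $\Phi(u)\ge|u|^2$. This implies the lower bound if $p=2$ or $|u|\le4$. In the remaining case, $\Phi(u)\ge(3^p-1-4p)(|u|/4)^p\ge(|u|/4)^p$.

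Fix one coordinate, with mixture $\mu$ and mean $\nu$. Put $Dh=\mu(h)-\nu(h)$ and $T_\lambda h=\nu(h)+\lambda Dh$. For complex $h$ and $s\in\{2,p\}$ we have $\|Dh\|_s\le2\theta\|h\|_{L_s(\nu)}$. Let $|\lambda|\le R=1/(16p\theta)$ and $\nu(h)=0$. By \eqref{eq:phi},
\[
\E\Phi(\lambda Dh)\le8^{-2}\nu(|h|^2)+8^{-p}\nu(|h|^p)\le\nu(\Phi(h)).
\]
Both $h$ and $Dh$ have mean zero, so this says $\|1+\lambda Dh\|_p\le\|1+h\|_{L_p(\nu)}$. By scaling and continuity, $T_\lambda$ is a contraction on complex $L_p$.

Applying this to one coordinate at a time shows that the tensor product $T_\lambda^\otimes$ is a contraction. Thus $\lambda\mapsto T_\lambda^\otimes\bar x-\nu^\otimes(\bar x)$ is a polynomial that vanishes at $0$ and has $L_p$ norm at most $2$ for $|\lambda|\le R$. If $R\ge1$, the Schwarz lemma bounds its norm at $\lambda=1$ by $2/R=32p\theta$. If $R<1$, the claim is trivial.
\end{proof}

The second is a change of density in the style of Nikishin \cite{Nikishin}.

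\begin{lemma}\label{lem:densityp}
If $(w,\mu)$ is $(p,b)$-close with $w$ constant, and $34bd/\eps\le\theta$, then there is a $(p,\theta)$-mixture $\tilde\mu$ with $\E\|\tilde\mu-\mu\|_1\le4\eps$.
\end{lemma}
\begin{proof}
Let $\mu_1=(1-\eps)\mu+\eps\,\unif$, with mean $\nu$. Put $Dh=\mu_1(h)-\nu(h)$. Then $\|Dh\|_s\le2b\|h\|_\infty$ for $s\in\{2,p\}$. Let $K=2b\sqrt{2/\eps}$. Call $E\subseteq Z$ \emph{$s$-bad} if some $h$ with $|h|\le1_E$ has $\|Dh\|_s^s>K^s\nu(E)$. Let $S$ be the union of a maximal disjoint family of sets, each of which is $2$-bad or $p$-bad.

Let $E_i$ be the $s$-bad sets of the family, with witnesses $h_i$. With independent random signs $e_i$,
\[
K^s\sum_i\nu(E_i)\le\E\sum_i|Dh_i|^s\le\E\Big(\sum_i|Dh_i|^2\Big)^{s/2}\le\E\Big|D\sum_ie_ih_i\Big|^s\le(2b)^s.
\]
So these sets have total mass at most $(\eps/2)^{s/2}\le\eps/2$, and $\nu(S)\le\eps$.

Suppose $h$ vanishes on $S$ and $\|h\|_{L_s(\nu)}=1$. Since $\nu\ge\eps2^{-d}$ pointwise, $\|h\|_\infty\le(2^d/\eps)^{1/2}$. Split $h$ according to the level sets $\{0<|h|\le1\}$ and $\{2^{j-1}<|h|\le2^j\}$ for $j\ge1$. By maximality none of these sets is bad. The first piece therefore contributes at most $K$ to $\|Dh\|_s$. The $j$th set has mass at most $2^{-(j-1)s}$, so its piece contributes at most $2K$. Hence
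\[
\|Dh\|_s\le K\big(3+d+\log_2(1/\eps)\big)\le6Kd/\sqrt\eps\le17bd/\eps.
\]

Let $\tilde\nu$ be $\nu$ conditioned on $Z\setminus S$, and let $\tilde\mu=1_{Z\setminus S}\,\mu_1+\mu_1(S)\tilde\nu$. Then $\E\tilde\mu=\tilde\nu$ and $\E\|\tilde\mu-\mu\|_1\le2\eps+2\nu(S)\le4\eps$. For any $h$, put $h_0=(h-\tilde\nu(h))1_{Z\setminus S}$. Then $\tilde\mu(h)-\tilde\nu(h)=Dh_0$ and $\|h_0\|_{L_s(\nu)}\le2\|h\|_{L_s(\tilde\nu)}$. The last display now proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conf}(b)]
Let $p$ be the least positive even integer with $\Lambda^p\ge2/\delta$. Then $p\le2\ln(8/\delta)$ and $\Lambda^p\le2\Lambda^2/\delta$. Set
\[
\theta=\frac\sigma{64p\Lambda},\qquad k=\left\lceil\frac{8\ln(4/\delta)}{\sigma^2}\right\rceil,\qquad b=\Lambda^{-2}.
\]
Consider a $(p,\theta,k)$-product design, with $\bar x$ as in Lemma~\ref{lem:var}. By Lemma~\ref{lem:tensorp} and Markov's inequality, $\mu^\otimes(\bar x)$ is within $\sigma/2$ of the population mean except with probability $\Lambda^{-p}\le\delta/2$. By Hoeffding's inequality, the sample mean is within $\sigma/2$ of $\mu^\otimes(\bar x)$ except with probability $\delta/2$. So the design is $(\sigma,\delta)$-accurate, and Theorem~\ref{thm:blind} and Lemma~\ref{lem:reverse} apply.

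The choice of $\Lambda$ ensures that $34bd/\eps\le\theta$. By Lemma~\ref{lem:densityp}, the hypothesis of Lemma~\ref{lem:criterion}(a) holds with $\gamma=(2J+7)\eps$. The resulting algorithm has loss at most $(2J+9)\eps$ and works at tolerance $b\eps^{1/p}/3\ge\Lambda^{-3}$. Its number of queries is $\lceil8d(2\Lambda^2)^p/\eps\rceil\le\Lambda^{3p+1}\le8\Lambda^7/\delta^3$.
\end{proof}

\end{document}
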